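# Weighted mistakes in coordination games: A short proof of the exit theorem for the logit choice rule

Claude

*Autonomous unpublished manuscript*

**Abstract.** Hwang and Rey-Bellet determined the cost of escaping from a convention under the logit choice rule, for coordination games with the marginal bandwagon property and any number of strategies. In a large population, this cost is attained by repeating a single mistake. We give a short proof based on one weighted count of the mistakes along a path. It involves no rearrangement of paths and no continuum control problem. It determines the exit cost for every population size up to a bounded error, and in one population it needs no assumption on mixed equilibria. With one count for each population, the same argument proves the two-population theorem for both unintentional and intentional mistakes.

## 1. Introduction

A convention lasts as long as those who follow it have no reason to do otherwise. In the evolutionary models of Kandori, Mailath and Rob (1993) and Young (1993), it breaks down when enough mistakes accumulate to change a best response. The cheapest such sequence of mistakes governs how long the convention can be expected to survive (Ellison, 2000).

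When all mistakes are equally likely, the cheapest sequence is found by counting. Under the logit choice rule (Blume, 1993), a mistake costs the payoff it forgoes, and this depends on the mistakes made earlier. A population might therefore begin with mistakes of one kind because they make mistakes of another kind cheap.

Hwang and Rey-Bellet (2021), henceforth HR, show that in a large population this does not help if the game has the marginal bandwagon property. For a symmetric game $A$ played by $n$ agents, their main theorem states that the least cost of escaping from convention $m$, divided by $n$, converges to

$$
R:=\min_{j\ne m}\ \frac12\,\frac{(A_{mm}-A_{jm})^2}{(A_{mm}-A_{jm})+(A_{jj}-A_{mj})}. \tag{1}
$$

The $j$-th term is the limiting cost per agent of repeating the mistake "$m$ to $j$" until $j$ becomes a best response. The difficulty is to show that no other path does better.

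We show that this, too, can be done by counting. Give each mistake a weight equal to what it would cost at the convention, and let a *clock* $s$ record the total weight so far, in units of $2nR$. The bandwagon property implies that every strategy still has at least the fraction $1-s$ of its initial payoff disadvantage (Lemma 4.1 and inequality (7)). Thus no path escapes before the clock passes $1$, and every mistake costs at least $1-s$ times its weight. The total cost is then at least $2nR\int_0^1(1-s)\,ds=nR$.

We obtain both exit theorems of HR, their Theorems 4.1 and 5.1, with explicit bounds for every $n$. Our theorems carry the same numbers. The proofs use no result from HR or elsewhere.

Section 2 reviews earlier approaches, and Section 3 sets up the model and works through an example. Section 4 contains the complete proof for one population. Section 5 treats two populations. The appendices give the proofs of a refinement and of the two-population results.

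## 2. Related Literature

### 2.1 Optimal control

One approach passes to an infinite population and solves a control problem. Staudigl (2012) does this for two populations with two strategies. Sandholm and Staudigl (2016) prove a general convergence theorem and solve three-strategy bandwagon games. Sandholm, Tran and Arigapudi (2022) characterize the value functions of such problems as maximal subsolutions of Hamilton–Jacobi equations, and apply the resulting verification theorem to large deviations in games.

On this route, a statement about finite populations requires a convergence theorem, a verification theorem, and a candidate function on the simplex. Our argument shares the idea of verification, namely bounding the cost of each step by the change in a single quantity, but it needs none of these three ingredients. Our account of Sandholm, Tran and Arigapudi (2022) follows the summary in Tran (2020). We have not compared our hypotheses with those of their worked examples, and we claim no priority for the continuum problem.

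### 2.2 Finite population arguments

Kandori and Rob (1998) introduced the marginal bandwagon property and used it to count mistakes in the uniform model. Hwang and Newton (2017) bound logit costs from below by an auxiliary function, for two-population games with zero off-diagonal payoffs. Our proof is closest in spirit to these two papers.

The proof in HR has five stages. Two exchange arguments reduce a path to blocks of identical switches away from $m$. A limit theorem passes to the continuum. A geometric argument shows that only one constraint binds at the exit point, and a second-order perturbation removes all blocks but one. The two-population case requires a separate chain of reductions.

We keep two observations from HR. The first is that a switch does most damage to the convention when the agent abandons $m$ itself. The second is the comparison (6) between feedback effects, which appears in their perturbation step. Our contribution is to turn these into the product bound of Lemma 4.1 and to sum that bound with the clock, which replaces all five stages.

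## 3. Stochastic Evolutionary Dynamics: Setup and Example

### 3.1 The one population model

There are $n$ agents, a finite strategy set $S$ with $|S|\ge2$, and a payoff matrix $A$. A state $x$ lists the fractions of agents using each strategy, and $e_i$ is the state in which all use $i$. Strategy $i$ earns $\pi(i,x)=\sum_k A_{ik}x(k)$. A switch by one agent from $i$ to $k\neq i$ leads to the state $x^{i,k}=x+(e_k-e_i)/n$.

Under the logit rule with noise level $\eta$, a revising agent chooses $k$ with probability proportional to $\exp(\pi(k,x)/\eta)$. The *cost* of a switch is the exponential rate at which its probability vanishes as $\eta\to0$:

$$
c(x,x^{i,k})=\max_l\pi(l,x)-\pi(k,x).
$$

The cost $I^{(n)}(\gamma)$ of a path $\gamma=(x_0,\dots,x_T)$ of single switches is the sum of the costs of its steps.

Fix a convention $m$. Its basin $D$ is the set of states at which $m$ is a best response. An *escape path* has $x_0=e_m$, $x_t\in D$ for $t<T$, and $x_T\notin D$. We write $\mathcal G^{(n)}$ for the set of escape paths. Costs are nonnegative, so allowing a path to continue after its first exit would not change the minimum cost.

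The game is a *coordination game* if $A_{ii}>A_{ji}$ for all $i\ne j$. It has the *weak bandwagon property* (**WBP**) if

$$
A_{ii}-A_{ji}\ \ge\ A_{ik}-A_{jk}\qquad\text{for all distinct } i,j,k, \tag{2}
$$

and the *marginal bandwagon property* (**MBP**) if these inequalities are strict. Condition A of HR requires a coordination game with the MBP and a unique mixed equilibrium on every support. For their theorem we need only a coordination game with the WBP.

For $j,k\in S$, define

$$
g_j(x):=\pi(m,x)-\pi(j,x),\qquad a_j:=g_j(e_m),\qquad H_{jk}:=g_j(e_m)-g_j(e_k).
$$

Thus $g_j$ is the disadvantage of strategy $j$, $a_j=A_{mm}-A_{jm}$ is its initial value, and $H_{jk}$ measures how much players of $k$ erode it. Note that $a_m=H_{jm}=H_{mk}=0$. For $j\ne m$, coordination gives $H_{jj}>a_j>0$, and (1) reads

$$
R=\min_{j\neq m}\frac{a_j^2}{2H_{jj}}>0. \tag{3}
$$

The basin is the set where all $g_j$ are nonnegative. For $x\in D$,

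$$
c(x,x^{i,k})=g_k(x),\qquad g_j(x^{i,k})=g_j(x)-\frac{H_{jk}-H_{ji}}{n}. \tag{4}
$$

### 3.2 Illustration of the argument

Take $m=1$ in the following instance of the technology choice game of HR:

$$
A=\begin{pmatrix}7&-1&1\\ 1&5&-1\\ -1&1&13\end{pmatrix},\qquad
\begin{aligned}g_2(x)&=6-12x(2)-4x(3),\\ g_3(x)&=8-10x(2)-20x(3).\end{aligned}
$$

Escaping by switches to 2 takes about $n/2$ mistakes and costs about $3n/2$. Escaping by switches to 3 takes only about $2n/5$ mistakes but costs about $8n/5$. Hence $R=3/2$.

Now follow any path, and suppose that it has so far made $N_2$ switches into 2 and $N_3$ switches into 3. Set $s=(6N_2+8N_3)/(3n)$. Since $x(k)\le N_k/n$, comparing coefficients gives

$$
g_2\ge6(1-s),\qquad g_3\ge8(1-s).
$$

Escape therefore requires $s>1$. Moreover, a mistake of either kind that advances $s$ by $\Delta s$ costs at least $3n(1-s)\Delta s$. So every escape path costs at least $3n/2$, whatever the order of its mistakes.

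## 4. Exit from a convention: one population models

Throughout this section, $A$ is a coordination game with the WBP. The bandwagon property enters only through the following bound.

**Lemma 4.1 (Product bound).** *For all $j,k\in S$,*

$$
0\le H_{jk}\le\frac{a_ja_k}{2R}. \tag{5}
$$

*Proof.* If $j=m$ or $k=m$, all three terms vanish. If $j,k,m$ are distinct, the three quantities

$$
\begin{aligned}
H_{jk}&=(A_{mm}-A_{jm})-(A_{mk}-A_{jk}),\\
H_{jj}-H_{jk}&=(A_{jj}-A_{mj})-(A_{jk}-A_{mk}),\\
H_{kk}-H_{jk}&=(A_{kk}-A_{jk})-(A_{km}-A_{jm})
\end{aligned}
$$

are nonnegative by (2). Hence

$$
0\le H_{jk}\le\min\{H_{jj},H_{kk}\}, \tag{6}
$$

which also holds when $j=k\neq m$. By (3), the right side is at most $\min\{a_j^2,a_k^2\}/(2R)\le a_ja_k/(2R)$. $\square$

This bound lets a single clock control all the disadvantages at once.

**Proposition 4.1 (Lower bound).** *Every escape path costs at least $nR$.*

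*Proof.* Let the step from $x_t$ to $x_{t+1}$ be a switch into $k_t$, and define the clock

$$
s_t:=\frac1{2nR}\sum_{r<t}a_{k_r}.
$$

By (4) and (5), step $t$ lowers $g_j$ by at most $H_{jk_t}/n\le a_j(s_{t+1}-s_t)$. Therefore

$$
g_j(x_t)\ge a_j(1-s_t)\qquad\text{for all } j \text{ and } t. \tag{7}
$$

Some $g_j(x_T)$ is negative, so $s_T>1$.

The cost of step $t$ is $g_{k_t}(x_t)\geq0$. Writing $y_+=\max\{y,0\}$ and using (7),

$$
g_{k_t}(x_t)\ \ge\ a_{k_t}(1-s_t)_+\ =\ 2nR\,(s_{t+1}-s_t)(1-s_t)_+\ \ge\ 2nR\int_{s_t}^{s_{t+1}}(1-s)_+\,ds. \tag{8}
$$

Summing over $t$ gives $I^{(n)}(\gamma)\ge2nR\int_0^1(1-s)\,ds=nR$. $\square$

For the matching upper bound, let $j$ attain the minimum in (3), and let agents switch from $m$ to $j$ until the state leaves $D$. This takes at most $n$ steps, because $g_j(e_j)<0$. Step $t$ costs $a_j-tH_{jj}/n$, so the total cost is at most

$$
\sum_{t\ge0}\Big(a_j-\frac{tH_{jj}}n\Big)_+\ \le\ a_j+\int_0^\infty\Big(a_j-\frac{tH_{jj}}n\Big)_+dt\ =\ a_j+nR.
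$$

Together with Proposition 4.1, this proves the main theorem.

**Theorem 4.1 (One population).** *Let $A$ be a coordination game with the WBP, for instance any game satisfying Condition A of HR. Let $j$ attain the minimum in (1). Then for every $n$,*

$$
nR\ \le\ \min_{\gamma\in\mathcal G^{(n)}}I^{(n)}(\gamma)\ \le\ nR+(A_{mm}-A_{jm}),
$$

*and the upper bound is met by a path consisting only of switches from $m$ to $j$. In particular,*

$$
\lim_{n\to\infty}\frac1n\min_{\gamma\in\mathcal G^{(n)}}I^{(n)}(\gamma)=\min_{j\ne m}\ \frac12\,\frac{(A_{mm}-A_{jm})^2}{(A_{mm}-A_{jm})+(A_{jj}-A_{mj})}.
$$

HR also show that, in their continuum problem, every minimizer uses only one kind of mistake. Keeping track of the slack in (5) gives a finite population counterpart, which Theorem 4.1 does not depend on.

**Proposition 4.2 (Identical mistakes).** *Suppose that the MBP holds. There is a constant $K$, depending only on $A$, with the following property. For every $n$ and every escape path $\gamma$, there is a minimizer $j$ in (1) such that the steps of $\gamma$ other than switches from $m$ to $j$ have total cost at most $K(1+I^{(n)}(\gamma)-nR)$.*

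*Proof.* See Appendix A. $\square$

Thus a least-cost path spends all but a bounded part of its cost on one repeated mistake.

## 5. Two population models

Populations $\alpha$ and $\beta$ each have $n$ agents and play a bimatrix game $(A^\alpha,A^\beta)$ against each other. For $\kappa\in\{\alpha,\beta\}$, let $\kappa'$ be the other population. Put $B^\alpha=A^\alpha$ and $B^\beta=(A^\beta)^{\top}$, so that $B^\kappa_{ij}$ is the payoff to a $\kappa$-agent who plays $i$ against $j$. In this notation, the hypothesis of HR is as follows.

**Condition B.** For each $\kappa$:

(i) $B^\kappa$ is a coordination game with the WBP.

(ii) For each nonempty $U\subset S$, there is a unique mixed strategy with support $U$ against which all strategies in $U$ earn the same payoff under $B^\kappa$.

Define $g_j^\kappa$, $a_j^\kappa$ and $H^\kappa_{jk}$ from $B^\kappa$ as in Section 3.1. The function $g^\kappa_j$ depends only on the state of population $\kappa'$. For $k\neq m$, the number $\zeta^\kappa_k:=a^\kappa_k/H^\kappa_{kk}\in(0,1)$ is the fraction of opponents who must move from $m$ to $k$ to make a $\kappa$-agent indifferent between the two. The basin is the set where all $g_j^\alpha$ and $g_j^\beta$ are nonnegative. Escape paths start with both populations at $m$ and are otherwise defined as before.

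The two choice rules in HR differ in the set $M^\kappa$ of mistakes open to population $\kappa$:

$$
\text{unintentional: } M^\kappa=S\setminus\{m\},\qquad
\text{intentional: } M^\kappa=\{k\ne m: A^\kappa_{kk}\ge A^\kappa_{mm}\}.
$$

When $m$ is the unique best response of population $\kappa$, a switch into $k\in M^\kappa\cup\{m\}$ costs $g_k^\kappa(x)$, and no other switch is possible. At other states we use only that costs are nonnegative, so the treatment of ties is immaterial. For the intentional rule, HR assume a conflict of interest, meaning that $M^\alpha$ and $M^\beta$ partition $S\setminus\{m\}$.

For either rule, set

$$
R_2:=\min\big\{a^\kappa_k\,\zeta^{\kappa'}_k:\ \kappa\in\{\alpha,\beta\},\ k\in M^\kappa\big\}. \tag{9}
$$

In the notation of HR, this is $\min_{j\neq m}R^U_{mj}$ for the unintentional rule and $\min_{j\ne m}R^I_{mj}$ for the intentional rule. The product bound now takes the following form.

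**Lemma 5.1.** *Under Condition B, for all $\kappa$, all $i,j\in S$ and all $k\in M^\kappa\cup\{m\}$,*

$$
H^{\kappa'}_{ji}\ge0\qquad\text{and}\qquad H^{\kappa'}_{jk}\le\frac{a^{\kappa'}_j\,a^\kappa_k}{R_2}.
$$

*Proof.* See Appendix B. $\square$

Each population gets its own clock, which bounds the discount on the other population's mistakes. The area of a unit square then plays the role of the triangle $\int_0^1(1-s)\,ds$.

**Theorem 5.1 (Two populations).** *Assume Condition B and, for the intentional rule, conflict of interest. Let $(\kappa,k)$ attain the minimum in (9). Under either rule and for every $n$,*

$$
nR_2\ \le\ \min_{\gamma\in\mathcal G^{(n)}}I^{(n)}(\gamma)\ \le\ nR_2+a^\kappa_k,
$$

*and the upper bound is met by a path on which only $\kappa$-agents move, all from $m$ to $k$. In particular, $\frac1n\min_{\gamma\in\mathcal G^{(n)}} I^{(n)}(\gamma)\to R_2$.*

*Proof.* See Appendix B. $\square$

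In contrast with the one population model, the assumption on mixed strategies cannot be dropped here. Take $m=1$ and

$$
B^\alpha=\begin{pmatrix}0&0&0\\-4&4&0\\-1&3&7\end{pmatrix},\qquad
B^\beta=\begin{pmatrix}0&0&0\\-1&7&3\\-4&0&4\end{pmatrix}.
$$

Both are coordination games with the MBP, and $R_2=1/2$ under the unintentional rule. However, $\beta$-agents can switch to 2 at cost $1$ each, and $\alpha$-agents prefer 3 to 1 once more than $n/4$ have done so.

## 6. Summary

The marginal bandwagon property bounds each feedback effect by a product of two initial payoff losses. As a result, one weighted count of mistakes controls both the distance to the boundary of the basin and the cost of the next mistake. Summing along a path gives the exit theorems of HR, with an error bounded uniformly in the population size. Their applications to stochastic stability and bargaining, which we have not revisited, can take these theorems as input unchanged.

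## Appendix A. Identical mistakes: one population models

**Proof of Proposition 4.2.** Let $J$ be the set of minimizers in (3), let $\bar a=\max_ka_k$, and let $E=I^{(n)}(\gamma)-nR\geq0$. Under the MBP, the upper bound in (6) is strict for distinct $j,k\neq m$. Hence there is $\delta>0$, depending only on $A$, such that for $j,k\ne m$,

$$
H_{jk}\le\frac{a_ja_k}{2R}-\delta\qquad\text{unless } j=k\in J. \tag{10}
$$

Let $\tau\le T$ be the first time with $s_\tau>1$. Call a step $t<\tau$ with $k_t\ne m$ an *early mistake*. Each advances the clock by at most $\bar a/(2nR)$, so the number $N$ of early mistakes exceeds $2nR/\bar a$. Call two early mistakes *mismatched* unless both go into the same element of $J$, and let $P$ be the number of mismatched pairs.

By (10), the lower bound $a_{k_t}(1-s_t)$ on the cost of an early mistake improves by $\delta/n$ for each earlier mistake mismatched with it. Summing (8) over $t<\tau$ with this improvement shows that the first $\tau$ steps cost at least $nR+\delta P/n$. Therefore $P\le nE/\delta$, and the remaining steps cost at most $E$.

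Choose $j\in J$ receiving the most early mistakes among the elements of $J$, and let $L$ be the number of early mistakes not going into $j$. An early mistake into an element of $J$ is mismatched with at least $L$ others. Any other early mistake is mismatched with $N-1\ge L-1$ others. So $2P\ge N(L-1)$, which gives

$$
L\le1+\frac{\bar aE}{\delta R}.
$$

At most $L$ early mistakes go into $j$ from a strategy other than $m$, since each requires a previous switch into a strategy outside $\{m,j\}$. Switches into $m$ are free, and every step costs at most $\bar a$, because $g_k(x)=a_k-\sum_ix(i)H_{ki}\le a_k$. The steps other than switches from $m$ to $j$ thus cost at most $E+2\bar aL$ in total, and we may take $K=1+2\bar a+2\bar a^2/(\delta R)$. $\square$

## Appendix B. Exit problem: two-population models

**Proof of Lemma 5.1.** Omit the superscript $\kappa'$. Inequality (6) applies to $B^{\kappa'}$, so all entries of $H$ are nonnegative. The second claim is trivial if $j=m$ or $k=m$.

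Otherwise it suffices to show that $\zeta_kH_{jk}\le a_j$, since $1/\zeta_k\le a_k^\kappa/R_2$ by (9). For $j=k$ this is an equality. For $j\ne k$, Condition B(ii) gives a mixed strategy $q$ with support $\{m,j,k\}$ and $g_j(q)=g_k(q)=0$, that is,

$$
a_j=q(j)H_{jj}+q(k)H_{jk},\qquad a_k=q(j)H_{kj}+q(k)H_{kk}.
$$

By (6),

$$
a_jH_{kk}-a_kH_{jk}=q(j)\,(H_{jj}H_{kk}-H_{jk}H_{kj})\ge0.
$$

Dividing by $H_{kk}$ gives $\zeta_kH_{jk}\le a_j$. $\square$

**Proof of Theorem 5.1.** Take an escape path whose step $t$ is a switch into $k_t$. For each population $\kappa$, define

$$
s^\kappa_t:=\frac1{nR_2}\sum_{\substack{r<t\\ \text{step } r\text{ made by }\kappa}}a^\kappa_{k_r}.
$$

We claim that, up to and including the first time at which a clock reaches or passes $1$,

$$
g^\kappa_j(x_t)\ge a_j^\kappa\,(1-s_t^{\kappa'})\qquad\text{for all }\kappa\text{ and } j. \tag{11}
$$

This holds at $t=0$. Suppose that it holds at $t$ and that both clocks are below $1$. Then $m$ is the unique best response of both populations, so a step by $\kappa$ has $k_t\in M^\kappa\cup\{m\}$. This step leaves $g_j^\kappa$ unchanged. By Lemma 5.1, it lowers $g_j^{\kappa'}$ by at most $H^{\kappa'}_{jk_t}/n\le a_j^{\kappa'}(s^\kappa_{t+1}-s^\kappa_t)$. This proves (11) by induction.

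Since $x_T$ lies outside the basin, (11) shows that there is a first time $\tau\le T$ at which a clock is at least $1$. Put $\Phi_t:=(1-s^\alpha_t)(1-s^\beta_t)$. Then $\Phi_0=1$, and $\Phi_\tau\le0$ because only one clock moves at each step. By (11), a step $t<\tau$ made by $\kappa$ costs

$$
g^\kappa_{k_t}(x_t)\ \ge\ a^\kappa_{k_t}(1-s_t^{\kappa'})\ =\ nR_2\,(\Phi_t-\Phi_{t+1}).
$$

Summing over $t<\tau$ gives $I^{(n)}(\gamma)\ge nR_2$.

For the upper bound, let $(\kappa,k)$ attain the minimum in (9). Let $\kappa$-agents switch from $m$ to $k$ until the state leaves the basin. Population $\kappa'$ stays at $m$, so each step is permitted and costs $a_k^\kappa$. The function $g_k^{\kappa'}$ would be negative after $\lfloor n\zeta_k^{\kappa'}\rfloor+1\le n$ steps, so the path exits by then. Its cost is at most $a_k^\kappa(n\zeta_k^{\kappa'}+1)=nR_2+a_k^\kappa$. $\square$
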